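# The Maximal Entropy Locus of a Two Parameter Family of Plane Birational Maps

Claude

*Autonomous unpublished manuscript*

Contents:

0. Introduction
1. The Family and its Regularization
2. Invariant Currents
3. Complex Orbits near Infinity
4. Non-real Intersections
5. Orbits that Avoid a Ball
6. Parameters of Maximal Entropy

## §0. Introduction.

The birational maps $f=f_{a,b}=\tau\circ\sigma$, where
$$\sigma(x,y)=\Big(1-x+\frac xy,\ 1-y+\frac yx\Big),\qquad \tau(x,y)=(x,\ bx+a+1-y),$$
come from lattice statistical mechanics [BMR]. Let $\lambda=\lim(\deg f^n)^{1/n}$. For generic parameters, $\lambda$ is the largest root $\rho\approx2.1479$ of $x^3-x^2-2x-1$. When $a$ and $b$ are real, the topological entropy $h_R(f)$ of the real map is at most $\log\lambda$ by [DS]. We say that $f$ has *maximal entropy* if equality holds.

Bedford and Diller found two regions of maximal entropy: $b=0$, $a<0$ in [BD1], and $b\ne0$, $a<-1$ in [BD3]. The main result of [BD3] is that in the second region the canonical invariant measure $\mu$ of the complex map is carried by $\mathbf R^2$ and has entropy $\log\rho$. The proof needs certain intervals to be disjoint. This fails for $a>-1$, and whether the conclusion persists there was not decided. For $b=0$, $a>0$, the real entropy was studied numerically in [A], and it was shown in [BD4] to vanish at $a=3$.

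Here we find the exact range of parameters for which these conclusions hold. We show (Theorem 6.1) that for all real $a,b$ with $\lambda>1$,
$$h_R(f)=\log\lambda\iff\mu(\mathbf R^2)=1\iff a<-1,\ \text{ or }\ b=0\text{ and }a<0 .$$
At every other such parameter $h_R(f)<\log\lambda$ and $\mu(\mathbf R^2)=0$. No genericity is assumed, so the parameters where the degree growth drops are included. In particular, $h_R(f)=\log\rho$ exactly when $a<-1$ and $b\neq0$. Sufficiency is due to Bedford and Diller, and what is new is the necessity. Our bound for $\log\lambda-h_R(f)$ is not explicit, and we do not claim that it is uniform in $a$ and $b$.

In §1 we extend the regularization of [BD3] to all real parameters, and in §2 we derive three properties of the invariant currents $T^\pm$. The obstruction to maximal entropy is found in §3. Near infinity, $f^2$ is close to an integrable flow whose time function is a Schwarz–Christoffel map. Straight segments in the resulting polygon give non-real orbits which start near a pole of $T^-$ and end near a pole of $T^+$. In §4 we deduce (Theorem 4.2) that $\mu$ is not real.

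For Hénon maps and surface automorphisms, a non-real $\mu$ forces the real entropy to drop. Indeed, the real map has a measure of maximal entropy, and the complex map has only one ([BLS], [C]; see [KK] for an application). Our real maps are discontinuous, so the first half of this argument is unavailable. Measures of maximal entropy for meromorphic maps are studied in [LZ], but we use no existence or uniqueness theorem. Instead we show directly in §5 (Theorem 5.3) that the orbits avoiding a ball of positive $\mu$-measure have entropy less than $\log\lambda$. The pieces are assembled in §6.

## §1. The Family and its Regularization.

Throughout, $a$ and $b$ are real, $c=a+1$, and $z=y/x$. In the coordinates $(x,z)$ we have
$$\sigma(x,z)=(1-x+1/z,\ z),\qquad\tau(x,z)=(x,\ b-z+c/x).\tag{1.1}$$
Both involutions preserve Lebesgue measure in these coordinates.

If $a=-1$, then $f$ preserves the fibration $z=\text{const}$. If $a=0$, both involutions preserve the function $x(z-b)(xz-z-1)+z$. In either case $\lambda=1$ (see [DF]). If $b=0$, then $(x,y)\mapsto(y-z,y-1)$ conjugates $f$ to the map $(x,y)\mapsto(y\frac{x+a}{x-1},\,x+a-1)$ of [BD1], which has $\lambda=1$ for $a=\frac13,\frac12,1$ [DF, §9]. From now on we assume that $\lambda>1$.

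We recall the surface $\mathcal X$ of [BD3, §1]. Put $C_0=\{y=0\}$ and $C_1=\{(x-1)(y-1)=1\}$. Let $V_0\subset\mathbf P^2$ be the line at infinity, and let $V_1=\{x=0\}$. Blow up $[0:1:0]$, $[1:0:0]$ and $[1:b:0]$ to get curves $V_2$, $V_4$ and $V_5$, and then blow up $C_1\cap V_2$ to get $V_3$. If $b=0$ we omit $V_5$. The function $y$ is a coordinate on $V_1$ and on $V_4$.

The map $\tau$ is an automorphism of $\mathcal X$. The map $\sigma$ becomes one after blowing up
$$p_0=\{y=1\}\cap V_4\quad\text{and}\quad p_1=(0,0)\in V_1,$$
since it then preserves each fiber of $z$ and contracts no component of a fiber. Thus the indeterminacy set is $I(f)=\{p_0,p_1\}$, and $f$ contracts $C_j$ to $q_j=\tau p_j$.

The curves $V_0$ and $V_2$ are invariant. On the others we have the following (see [BD3, (1.2)]; the last item is read from (1.1)).

- $f$ exchanges $V_1$ and $V_3$, and $f^2$ acts on $V_1$ by $y\mapsto y+a-1$. The point $q_1\in V_1$ has $y=a+1$.
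- If $b\ne0$, then $f$ exchanges $V_4$ and $V_5$, and $f^2$ acts on $V_4$ by $y\mapsto y+2a+1$. The point $fq_0\in V_4$ has $y=2a+1$.
- If $b=0$, then $f$ acts on $V_4$ by $y\mapsto y+a$. The point $q_0\in V_4$ has $y=a$.

Call the index $j$ *confined* if the orbit of $q_j$ reaches $p_j$, and *free* otherwise. The index $1$ is confined when $a=\frac{n-1}{n+1}$ for some $n\ge0$. The index $0$ is confined when $1/(2a+1)$ (for $b\ne0$) or $1/a$ (for $b=0$) is a positive integer. Since $\lambda>1$, at least one index is free.

For a confined index we blow up $q_j,fq_j,\dots,p_j$, as in [DF]. Then $C_j$ is no longer contracted, and there is no indeterminacy over $p_j$. Call the resulting surface $X$ and its set of real points $X_R$. The set blown up is $\tau$-invariant, so $\tau$ is an automorphism of $X$ conjugating $f$ to $f^{-1}$.

On $X$ we have $f=\pi_2\circ\pi_1^{-1}$, where $\pi_1,\pi_2:X'\to X$ are the blowups of $I(f)=\{p_j:j\text{ free}\}$ and $I(f^{-1})=\{q_j:j\text{ free}\}$. Put
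$$\mathcal I^-=\overline{\bigcup_{n\ge0}f^nI(f^{-1})},\qquad\mathcal I^+=\overline{\bigcup_{n\ge0}f^{-n}I(f)}=\tau\mathcal I^- .$$
These sets lie in $X_R\cap\bigcup V_j$, and they can accumulate only on $V_0\cup V_2$. Hence
$$\mathcal I^-\cap I(f)=\emptyset=\mathcal I^+\cap I(f^{-1}).\tag{1.2}$$
In particular $(f^n)^*=(f^*)^n$ on $H^{1,1}(X)$.

We define $h_R(f)$ in Bowen's way, by counting $\epsilon$-separated orbit segments in $X_R$ that avoid $I(f)$. The entropy measured in $\mathbf{RP}^2$, or in the real points of $\mathcal X$, is no larger. All three are at least the entropy of any invariant measure on $\mathbf R^2$ that charges no curve. Our results therefore hold for each of the three.

## §2. Invariant Currents.

Fix a Kähler form $\omega$ for which $X$ has diameter at most $1$. We use the following facts from [DF] and [BD2].

The number $\lambda$ is a simple eigenvalue of $f^*$ and of $f_*$ on $H^{1,1}(X)$, and the other eigenvalues have modulus at most $1$. The eigenvectors $\theta^+$ and $\theta^-$ are nef, and we may take $\theta^+\cdot\theta^-=\theta^-\cdot\{\omega\}=1$. They contain positive closed currents $T^\pm$ with $f^*T^+=\lambda T^+$ and $f_*T^-=\lambda T^-$. For every smooth closed $(1,1)$-form $\Omega$ we have $\lambda^{-n}f^{n*}\Omega\to(\{\Omega\}\cdot\theta^-)T^+$, and similarly for $T^-$. It follows that $\tau^*T^\pm$ is a positive multiple of $T^\mp$.

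By (1.2), the hypothesis $\sum\lambda^{-n}\log\operatorname{dist}(f^nI(f^{-1}),I(f))>-\infty$ of [BD2] holds. So $\mu=T^+\wedge T^-$ is a mixing invariant probability measure which charges no curve.

Let $\Omega$ be a smooth closed real $(1,1)$-form on $X'$, and let $\Omega^\flat$ be the harmonic form on $X$ in the class of $\pi_{1*}\Omega$. Then $\Omega-\pi_1^*\Omega^\flat$ is cohomologous to a combination of the exceptional curves of $\pi_1$. Hence $\pi_{1*}\Omega=\Omega^\flat+dd^c\gamma_\Omega$, where $\gamma_\Omega\circ\pi_1$ is smooth apart from logarithmic poles on these curves. This gives
$$|\gamma_\Omega|\le C\big(1+|\log\operatorname{dist}(\cdot,I(f))|\big),\qquad|d\gamma_\Omega|\le C/\operatorname{dist}(\cdot,I(f)).\tag{2.1}$$
We give $\gamma_\Omega$ mean zero, so that it is linear in $\Omega$.

By (1.2), $f^{-1}$ is holomorphic near $\mathcal I^+$, and it maps $\mathcal I^+$ into itself. So there is $L>1$ such that
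$$\operatorname{dist}(f^{-1}p,\mathcal I^+)\le L\operatorname{dist}(p,\mathcal I^+),\qquad\operatorname{dist}(fp,\mathcal I^+)\ge L^{-1}\operatorname{dist}(p,\mathcal I^+)\tag{2.2}$$
wherever the maps are defined. The second inequality follows from the first at generic points, and then everywhere by continuity. The next lemma is in the spirit of Diller's treatment of separating maps [Di].

**Lemma 2.1.** *On $X-\mathcal I^+$ the forms $\lambda^{-n}f^{n*}\omega$ have local potentials converging locally uniformly to potentials of $T^+$. In particular, $T^\pm$ has continuous potentials off $\mathcal I^\pm$.*

*Proof.* Let $\omega_i$ be the harmonic form in the class $\lambda^{-i}f^{i*}\{\omega\}$. The sequence $\omega_i$ converges, and
$$\lambda^{-n}f^{n*}\omega=\omega_n+dd^c\sum_{j<n}\lambda^{-j-1}\,\gamma_{\pi_2^*\omega_{n-1-j}}\circ f^j .$$
By (2.1) and (2.2), the $j$th term is $O((j+1)\lambda^{-j})$ on compact subsets of $X-\mathcal I^+$, uniformly in $n$. Each term converges as $n\to\infty$. The statement for $T^-$ follows by applying $\tau$. ∎

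**Lemma 2.2.** *If $j$ is free, the local potentials of $T^-$ equal $-\infty$ at $f^kq_j$, and those of $T^+$ equal $-\infty$ at $f^{-k}p_j$, for all $k\ge0$.*

*Proof.* Let $D_0=V_0+V_4+V_5$, with $V_5$ omitted if $b=0$, and let $D_1=V_1+V_2+V_3$. For free $j$, the divisor $D_j$ is equivalent to a generic line $\{x=\text{const}\}$ if $j=0$, and to a generic line if $j=1$. So $D_j$ is nef and $D_j\cdot C_j>0$. We also have $f^*D_j=D_j+C_j$ (cf. [BD3, (2.1)]), and therefore
$$\theta^-\cdot C_j=(\lambda-1)\,\theta^-\cdot D_j .$$
If this vanished, the Hodge index theorem would make $\theta^-$ a positive multiple of $D_j$, contradicting $D_j\cdot C_j>0$. Thus $\theta^-\cdot C_j>0$.

Let $C_j'=\pi_2^{-1}(q_j)$. Then
$$\lambda\pi_2^*T^-=\pi_2^*\pi_{2*}\pi_1^*T^-=\pi_1^*T^-+\sum_{j\text{ free}}(\theta^-\cdot C_j)[C_j'],$$
so the potential of $T^-$ is $-\infty$ at $q_j$. At every other point of the orbit of $q_j$, the map $f^{-1}$ is holomorphic and $\lambda T^-=(f^{-1})^*T^-$. The assertion for $T^-$ follows by induction, and $\tau$ gives the one for $T^+$. ∎

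**Lemma 2.3.** *Let $R_k$, $k\le0$, be positive closed currents in the class $\theta^-$ with $f_*R_{k-1}=\lambda R_k$. Then $R_0=T^-$.*

*Proof.* Let $\varphi_k$ and $\varphi$ be the potentials of $R_k$ and $T^-$ relative to a fixed smooth form, normalized to have supremum $0$. Then
$$\varphi_0-\varphi=\lambda^{-k}(\varphi_{-k}-\varphi)\circ f^{-k}+\text{const}$$
almost everywhere. It suffices to show that the first term on the right tends to $0$ almost everywhere.

Put $w_0=z$ and $w_1=x$, and let $w_2,w_3,\dots$ be the new coordinates produced by applying $\tau,\sigma,\tau,\dots$ in turn. By (1.1), $|w_{k+1}|\le|w_{k-1}|+C+C/|w_k|$. Since Lebesgue measure is invariant, the set of initial points for which
$$|w_{k-1}|\le A^{k^2}\quad\text{and}\quad|w_k|\le A^{-k^2-k}$$
has measure $\pi^2A^{-2k}$. Let $A$ be large, and take a point with $|w_0|,|w_1|\le A$ that lies in none of these sets, $k\ge1$. Induction gives $A^{-k^2-k}\le|w_k|\le A^{k^2}$. Letting $A\to\infty$, we find that $\log|w_k|=O(k^2)$ almost everywhere.

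Thus for almost every $p$, and for $k$ large, $f^{-k}p$ lies in the set where $|\log|x||$ and $|\log|z||$ are at most $k^3$. On this set Lebesgue measure is at most $e^{Ck^3}\omega^2$. By uniform exponential integrability [T, Proposition 2.1], the set $\{\min(\varphi_{-k},\varphi)<-k^4\}$ has $\omega^2$-volume at most $Ce^{-k^4/C}$. Invariance and the Borel–Cantelli lemma now show that, almost everywhere, $|(\varphi_{-k}-\varphi)\circ f^{-k}|\le k^4$ for large $k$. ∎

## §3. Complex Orbits near Infinity.

We will need (1.1) with the roles of $x$ and $z$ in either order. So we consider $g=\iota_2\circ\iota_1$, where
$$\iota_1(\xi,\eta)=(\alpha-\xi+1/\eta,\ \eta),\qquad\iota_2(\xi,\eta)=(\xi,\ \beta-\eta+\kappa/\xi)$$
and $\alpha,\beta,\kappa$ are real. There are two cases:

**(A)** $\kappa>1$ and $\alpha\ne0$. Here we set $\iota=\iota_1$.

**(B)** $\frac23<\kappa<1$ and $\beta=1$. Here we set $\iota=\iota_2$.

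Put $r_1=\min(|\xi|,|\xi-\alpha|)$, $r_2=\min(|\eta|,|\eta-\beta|)$ and $H(\eta)=\frac1\eta+\frac1{\eta-\beta}$. If $(\xi_j,\eta_j)=g^j(\xi,\eta)$, then $\xi_2=\xi-1/\eta+1/\eta_1$ and $\eta_2=\eta-\kappa/\xi_1+\kappa/\xi_2$. So when $r_1r_2$ is large, none of these coordinates vanishes, and the increments under $g^2$ are
$$\Delta\xi=-H(\eta)+O\Big(\frac1{r_1r_2^2}\Big),\qquad\Delta\eta=\frac\kappa\xi+\frac\kappa{\xi-\alpha}+O\Big(\frac1{r_1^2r_2}\Big).\tag{3.1}$$

Let $\nu=1/(2\kappa-1)$. Let $\Sigma_\delta$ be the sector $\{w\neq0:|\arg w|<\delta\}$, intersected in case (B) with $\{|w|<1+\delta\}$.

**Lemma 3.1.** *For some $\delta>0$ there is a holomorphic $Y:\Sigma_{2\delta}\to\mathbf C-\{0,\beta\}$ with*
$$2\kappa Y''=H(Y)\,Y'^2,\qquad\min(|Y|,|Y-\beta|)\asymp|wY'(w)|.\tag{3.2}$$
*As $w\to0$, we have $Y'=O(|w|^\nu)$, and $2\kappa Y/(wY')$ tends to a limit $\vartheta>0$. In case (A), $Y\sim iw^{\kappa/(\kappa-1)}$ as $w\to\infty$, and this relation may be differentiated. In case (B), $Y(1)=\frac12$ and $Y'(1)\notin\mathbf R$.*

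*Proof.* On the upper half plane consider the Schwarz–Christoffel map
$$W(\eta)=\int_0^\eta\big(v(\beta-v)\big)^{-1/(2\kappa)}\,dv .$$

In case (A), the map $-i(1-\frac1\kappa)W$ is asymptotic to $(\eta/i)^{1-1/\kappa}$ at infinity. If $\beta=0$, its image is the sector $|\arg w|<\frac\pi2(1-\frac1\kappa)$. If $\beta\ne0$, its image is the convex region swept out by moving the vertex of this sector along a segment of the imaginary axis that ends at $0$. We let $Y$ be the inverse map, restricted to a smaller sector.

In case (B), the image of $W$ is a triangle. Its angles at $W(0)=0$ and $W(1)$ both equal $\pi(1-\frac1{2\kappa})\in(\frac\pi4,\frac\pi2)$, so it is acute. Reflecting across $(1,\infty)$, we see that $W$ maps $\mathbf C-(-\infty,1]$ onto a convex quadrilateral. The lower edge of the slit $(0,1)$ goes to a side which does not contain the vertex $0$. Let $w_*$ be the image of $\frac12$ on this side.

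The open segment from $0$ to $w_*$ lies inside the quadrilateral and meets that side transversally. The function $W^{-1}$ is real on the side and extends across it with nonzero derivative. So $Y(w)=W^{-1}(w_*w)$ satisfies $Y(1)=\frac12$ and $Y'(1)\notin\mathbf R$.

In both cases $Y'$ is a constant multiple of $(Y(\beta-Y))^{1/(2\kappa)}$, which gives the differential equation. Near $0$, $Y$ is asymptotic to a multiple of $w^{2\kappa/(2\kappa-1)}$ if $\beta\ne0$, and of $w^{\kappa/(\kappa-1)}$ if $\beta=0$. The remaining assertions follow from these asymptotics and from compactness. ∎

The following coordinates straighten the motion (3.1) while $\xi$ is large:
$$(\xi,\eta)=\Psi(t,E):=\Big(\frac{2\kappa E}{Y'(w)},\ Y(w)\Big),\qquad w=\frac tE .$$

**Lemma 3.2.** *Suppose that $t/E\in\Sigma_\delta$ and that $\varepsilon=|t|^{-1}+|\xi|^{-1}$ is small. Then $g^2\Psi(t,E)=\Psi(\tilde t,\tilde E)$, where*
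$$\tilde t=t+1+O(\varepsilon),\qquad\tilde E=E\,\big(1+O(\varepsilon/|t|)\big).$$

*Proof.* We have $r_1\asymp|\xi|$, and $r_1r_2\asymp|t|$ by (3.2). So (3.1) gives
$$\Delta\eta=\frac{Y'(w)}E(1+O(\varepsilon)),\qquad\Delta\log\xi=-\frac{H(\eta)}\xi+O(|t|^{-2}).$$
By (3.2), $Y''/Y'=O(1/|w|)$ on $\Sigma_{2\delta}$. Hence $(Y''/Y')'=O(|w|^{-2})$ on a disk about $w$ of radius comparable to $|w|$. It follows that $\eta+\Delta\eta=Y(w+\Delta w)$ with $\Delta w=(1+O(\varepsilon))/E$, and that
$$\Delta\log Y'=\frac{Y''}{EY'}+O\Big(\frac\varepsilon{|t|}\Big)=\frac{H(\eta)}\xi+O\Big(\frac\varepsilon{|t|}\Big).$$
Since $E=\xi Y'/(2\kappa)$ and $t=Ew$, the lemma follows. ∎

For each large integer $n$ we introduce a scale $e_n$ and coordinates $(s,u)$:
$$\text{(A)}\quad e_n=n^{1/\kappa},\ \ (\xi,\eta)=\big(\tfrac\alpha2-is,\ inu\big);\qquad\quad\text{(B)}\quad e_n=n,\ \ (\xi,\eta)=\big(nu,\ \tfrac12+s\big).$$
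In these coordinates $\iota$ converges to $(s,u)\mapsto(-s,u)$ on $\{u\ne0\}$. For real $t_*>0$ put $D=\{|t-t_*|<1\}$. Let $F_n(t,\zeta)$ be the point $g^{2n}\Psi(t,\zeta e_n)$, written in the coordinates $(s,u)$.

**Lemma 3.3.** *There are a disk $U$ centered at some $\zeta_*>0$ and a holomorphic map $\Gamma=(s,u):U\to\mathbf C^2$ such that $F_n(t,\zeta)\to\Gamma(\zeta)$ uniformly on $D\times U$ as $t_*\to\infty$ and $n/t_*\to\infty$. At $\zeta_*$ we have $s=0$, $s'\neq0$ and $u'\ne0$. Further, $u(\zeta_*)$ is positive in case (A) and non-real in case (B).*

*Proof.* Suppose that $|E|\asymp e_n$, $|t|\le2n$ and $t/E\in\Sigma_\delta$. In case (A) we have $|Y'(w)|\le C(|w|^\nu+|w|^{1/(\kappa-1)})$, so
$$|\xi|^{-1}\le C(|t|/n^2)^\nu+C(|t|/n)^{1/(\kappa-1)}.$$
In case (B) we have $|Y'(w)|\le C|w|^\nu$. Setting $\chi_n=1$ in case (A) and $\chi_n=1/n$ in case (B), we get
$$|\xi|^{-1}\le C\chi_n(|t|/n)^\nu.\tag{3.3}$$

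Put $\varrho_k=1/t_*+\chi_n((t_*+k)/n)^\nu$. We claim that if $U$ is small, then $g^{2k}\Psi(t,\zeta e_n)=\Psi(t_k,E_k)$ with
$$t_k=(t_*+k)(1+O(\varrho_k)),\qquad E_k=\zeta e_n(1+O(\varrho_k)),\tag{3.4}$$
as long as $k\le n$ and $\varrho_k$ is below a fixed small constant. Indeed, if this holds for all $j<k$, then $t_j/E_j\in\Sigma_\delta$, $|t_j|\asymp t_*+j$ and $|E_j|\asymp e_n$. By (3.3), Lemma 3.2 applies at step $j$ with
$$\varepsilon_j\le C(t_*+j)^{-1}+C\chi_n\big((t_*+j)/n\big)^\nu .$$
Since $\sum_{j<k}\varepsilon_j\le Ck\varrho_k$ and $\sum_{j<k}\varepsilon_j/(t_*+j)\le C\varrho_k$, we obtain (3.4).

*Case (B).* Take $\zeta_*=1$ and $k=n$. Then $\varrho_n\to0$, so
$$\Gamma(\zeta)=\big(Y(1/\zeta)-\tfrac12,\ 2\kappa\zeta/Y'(1/\zeta)\big).$$
Since $H(\frac12)=0$, we have $Y''(1)=0$. Hence $s'(1)=-Y'(1)$ and $u'(1)=u(1)=2\kappa/Y'(1)$, as required.

*Case (A).* By (3.1), on compact subsets of $\{u\ne0,\ s^2+\alpha^2/4\ne0\}$ the map $g^2$ agrees to within $O(n^{-2})$ with an Euler step of size $1/n$ for the system
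$$\dot s=-\frac2u,\qquad\dot u=\frac{2\kappa s}{s^2+\alpha^2/4}.\tag{3.5}$$
Put
$$Q(s)=(s^2+\alpha^2/4)^{-\kappa/2},\qquad J(s)=\frac12\int_s^\infty Q(v)\,dv .$$
Along solutions of (3.5), $K=u/Q(s)$ is constant, and $KJ(s)$ increases at unit speed.

Because $\kappa>1$ and $\alpha\ne0$, $J$ is an analytic diffeomorphism from $\mathbf R$ to $(0,2J(0))$. Near $s=+\infty$, the function $J^{1/(\kappa-1)}$ is holomorphic in $1/s$ with a simple zero. So $J^{-1}$ extends holomorphically to a thin sector about $(0,\frac32J(0)]$, where it omits $\pm i\alpha/2$. Set $K(\zeta)=(2(\kappa-1)\zeta)^\kappa$, define $\zeta_*$ by $K(\zeta_*)J(0)=1$, and define $\Gamma$ by
$$s=J^{-1}(1/K(\zeta)),\qquad u=K(\zeta)\,Q(s).$$
Since $Q'(0)=0$, the assertions at $\zeta_*$ hold.

Fix a small $\epsilon>0$, put $k=\lfloor\epsilon n\rfloor$, and let $t_*$ and $n/t_*$ be large. Then $t_k/E_k$ is large. By (3.3), (3.4) and the asymptotics of $Y$ at infinity, the point $\Psi(t_k,E_k)$ satisfies
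$$u=(\epsilon/\zeta)^{\kappa/(\kappa-1)}(1+O(\epsilon^\nu)),\qquad su=2(\kappa-1)\epsilon\,(1+O(\epsilon^\nu)).$$
At this point, therefore, $K=K(\zeta)(1+O(\epsilon^\nu))$ and $KJ(s)=\epsilon(1+O(\epsilon^\nu))$.

If $U$ and $\epsilon$ are small, the solution of (3.5) from this point keeps $J(s)$ in the thin sector for time $1-\epsilon$. It ends within $O(\epsilon^\nu)$ of $\Gamma(\zeta)$. For fixed $\epsilon$ these solutions stay in a compact set on which (3.5) is holomorphic, so Euler's method converges uniformly. Thus $\limsup|F_n-\Gamma|=O(\epsilon^\nu)$, and we let $\epsilon\to0$. ∎

**Proposition 3.4.** *Fix $t_*$ large. For all large $n$ there are holomorphic maps $P_n,P_n':D\times D\to(\mathbf C^*)^2$ with the following properties.*

(i) *We have $g^{2n}\circ P_n=\iota\circ g^{2n}\circ P_n'$, and this map takes no value in $\mathbf R^2$. Its values, and all intermediate points of the two orbits, lie in $(\mathbf C^*)^2$.*

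(ii) *As $n\to\infty$, the pair $(\xi\eta,1/\xi)$ tends uniformly to $(\vartheta t,0)$ at $P_n(t,t')$, and to $(\vartheta t',0)$ at $P'_n(t,t')$.*

*Proof.* By Lemma 3.3, the equation $F_n(t,\zeta)=\iota F_n(t',\zeta')$ is a uniformly small holomorphic perturbation of the system
$$s(\zeta)+s(\zeta')=0,\qquad u(\zeta)-u(\zeta')=0 .$$
This system has the solution $(\zeta_*,\zeta_*)$, with Jacobian $-2s'u'\ne0$. So the equation has a unique nearby solution $(\zeta,\zeta')$, which is holomorphic in $(t,t')$. Put $P_n=\Psi(t,\zeta e_n)$ and $P_n'=\Psi(t',\zeta'e_n)$.

At the common endpoint $u$ is close to $u(\zeta_*)$. So $\eta$ is non-real in case (A), and $\xi$ is non-real in case (B). The orbits stay in $(\mathbf C^*)^2$ because $r_1r_2$ is large along them. Finally, (ii) follows from (3.3) and the identity $\xi\eta=2\kappa t\,Y(w)/(wY'(w))$, since $w\to0$ at the initial points. ∎

## §4. Non-real Intersections.

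We now show that the bidisks of Proposition 3.4 carry part of $\mu$.

**Lemma 4.1.** *Let $D$ be a disk centered at $t_*$. Let $G_\infty$ be subharmonic on $D$, finite and continuous off $t_*$, with $G_\infty(t_*)=-\infty$. Let $G_n,G_n'$ be continuous plurisubharmonic functions on $D\times D$, uniformly bounded above. Suppose that $G_n\to G_\infty(t)$ locally uniformly on $\{t\ne t_*\}$, and that $G'_n\to G_\infty(t')$ locally uniformly on $\{t'\ne t_*\}$. Then $dd^cG_n\wedge dd^cG_n'\ne0$ for large $n$.*

*Proof.* Both sequences converge in $L^1_{loc}$. Choose nonnegative test functions $\psi_0(t)$ and $\psi(t)$ on $D$, with $\psi_0=1$ near $t_*$ and $\psi=1$ near $\operatorname{supp}\psi_0$. Write $\tilde\psi=\psi(t')$. Then
$$\int\psi\tilde\psi\,dd^cG_n\wedge dd^cG_n'=\int(1-\psi_0)G_n\,dd^c(\psi\tilde\psi)\wedge dd^cG_n'+\int\psi_0G_n\,dd^c\tilde\psi\wedge dd^cG_n' .$$
In the first term on the right, $(1-\psi_0)G_n$ converges uniformly. So this term tends to $(\int_D\psi\,dd^cG_\infty)^2$, which is positive because $G_\infty$ is not harmonic near $t_*$.

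Integrating by parts in $t$, the second term becomes
$$\int\big(G_n'-G_\infty(t')\big)\,dd^c\tilde\psi\wedge dd^c(\psi_0G_n).$$
The first factor tends to $0$ uniformly on the support of the integrand. The currents $dd^c(\psi_0G_n)$ have locally bounded mass. So this term tends to $0$. ∎

**Theorem 4.2.** *If $a>0$, or if $-1<a<0$ and $b\ne0$, then $\mu(X_R)=0$.*

*Proof.* We distinguish three cases.

1. *$a>0$, and the index $0$ is free.* Take $(\xi,\eta)=(x,z)$. Then $g=f$ and $(\alpha,\beta,\kappa)=(1,b,c)$, so (A) holds. Put $T=T^-$ and $V=V_4$. The orbit of $q_0$ contains points of $V$ with $y\to+\infty$.

2. *$-1<a<0$ and $b\neq0$.* Take $(\xi,\eta)=(z/c,x)$. Then $\iota_1=\tau$, $\iota_2=\sigma$, $g=f^{-1}$ and $(\alpha,\beta,\kappa)=(b/c,1,1/c)$, so (A) holds. Put $T=T^+$ and $V=V_1$. The index $1$ is free, and $f^{-2k}p_1\in V$ has $y=k(1-a)\to+\infty$.

3. *$a>0$, and the index $0$ is confined.* Then $b=0$ and $a=1/m$, with $m\ge4$ because $\lambda>1$. Make the same choices as in case 2. The index $1$ is again free, and $\kappa=m/(m+1)$, so (B) holds.

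In each case $\xi\eta$ is a fixed positive multiple of $y$. Points with $(\xi\eta,1/\xi)\to(\vartheta t,0)$, where $t\ne0$, converge in $X$ to the point $v(t)\in V$ at which $\xi\eta=\vartheta t$. By Lemmas 2.1 and 2.2, there are arbitrarily large $t_*$ such that a local potential $G$ of $T$ is $-\infty$ at $v(t_*)$ and is finite and continuous on a punctured neighborhood.

Apply Proposition 3.4 with such a $t_*$, and shrink $D$ about $t_*$. Lemma 4.1 then applies to
$$G_\infty=G\circ v,\qquad G_n=G\circ P_n,\qquad G'_n=G\circ P_n'.$$

Let $\Phi=g^{2n}\circ P_n$, and let $T'$ be the invariant current other than $T$. The involutions are local biholomorphisms along the orbits in question. There, each of them exchanges $T^+$ and $T^-$ up to positive factors. So $\Phi^*T$ and $\Phi^*T'$ are positive multiples of $dd^cG_n$ and $dd^cG'_n$. Hence $\Phi^*T\wedge\Phi^*T'\neq0$ for large $n$.

The potentials are continuous. By smoothing them we see that this product would vanish if the Jacobian of $\Phi$ were identically zero. The product also gives no mass to a proper analytic subset. So it charges an open set on which $\Phi$ is biholomorphic. Since $\Phi$ omits $X_R$, we get $\mu(X_R)<1$. Ergodicity then gives $\mu(X_R)=0$. ∎

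## §5. Orbits that Avoid a Ball.

Let $Z\subset X$ be a compact set containing $\mathcal I^+\cup\mathcal I^-$, with $\mu(Z)<1$. Choose a coordinate ball $B$ with $\overline B\cap Z=\emptyset$, and a smooth function $\phi$ with compact support in $B$ such that $0\le\phi\le\frac12$ and $\int\phi^2d\mu>0$. Put $\chi=\sqrt{1-\phi^2}$, and fix $q$ with $\int\chi^2d\mu<q<1$.

We will push $\omega$ forward, multiplying by $\chi^2$ once every $N$ steps. The use of the Cauchy–Schwarz inequality to show that a cut-off current becomes nearly closed goes back to [BS]; see also [BD2, §5]. Here the cut-off is repeated, and we must also control the mass that is created at $I(f)$.

In the next lemma, $\Theta$ is a positive closed $(1,1)$-form and $u$ is a real function, both smooth on some blowup of $X$. We write $\mathcal E=\int du\wedge d^cu\wedge\Theta$.

**Lemma 5.1.** *Suppose that near $\operatorname{supp}u$ the function $\varphi$ is smooth, $0\le\varphi\le A$, and $dd^c\varphi\ge-\Omega$ for a smooth form $\Omega\ge0$. Put $m=\int u^2\Theta\wedge\Omega$. Then*
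$$\Big|\int u^2\Theta\wedge dd^c\varphi\Big|\le3\sqrt{Am\mathcal E}+4A\mathcal E .$$

*Proof.* Let $P=\int u^2d\varphi\wedge d^c\varphi\wedge\Theta$. We have $d\varphi\wedge d^c\varphi\le\frac12dd^c\varphi^2+A\Omega$. By Stokes and Cauchy–Schwarz, $P\le Am+2A\sqrt{\mathcal EP}$, so $P\le2Am+4A^2\mathcal E$. In the same way, the integral in the lemma is at most $2\sqrt{\mathcal EP}$ in modulus. ∎

For a positive integer $N$, put $\Lambda=\lambda q^{1/(2N)}<\lambda$ and
$$M_n=\int\Big(\prod_{0\le jN<n}\chi^2\circ f^{jN}\Big)\,\omega\wedge f^{n*}\omega .$$

**Proposition 5.2.** *If $N$ is large enough, then $M_n=O(\Lambda^n)$.*

*Proof.* Suppose this fails for a sequence $N\to\infty$. All constants below are independent of $N$. For each such $N$ there is an $n\ge2N$ with $M_k\le\Lambda^{k-n}M_n$ for $0\le k\le n$. Write $n=n_0+l$, where $N$ divides $n_0$ and $N\le l<2N$.

We move the origin of time to $n_0$ and keep only the earlier cut-offs. That is, for $k\ge-n_0$ we set
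$$\Theta_k=\frac{\Lambda^l}{M_n}f_*^{n_0+k}\omega,\qquad u_k=\prod_{-n_0\le jN<\min(k,0)}\chi\circ f^{jN-k},\qquad S_k=u_k^2\Theta_k .$$
These are smooth off $\mathcal I^-$, hence near $I(f)$, and they are smooth on a blowup of $X$. Let $m_k=\int S_k\wedge\omega$ and $\mathcal E_k=\int du_k\wedge d^cu_k\wedge\Theta_k$. For $k<-n_0$ we put $u_k=1$ and $\mathcal E_k=0$.

The choice of $n$ gives $m_k\le\Lambda^k$ for $k\le0$. Discarding the cut-offs after time $n_0$ in $M_n$ gives $\Lambda^l\le\int\chi^2S_0\wedge f^{l*}\omega$. Since $(\Lambda/\lambda)^l\ge q$, we have
$$q\le\lambda^{-l}m_l-\lambda^{-l}\int\phi^2S_0\wedge f^{l*}\omega.\tag{5.1}$$

Pushing forward does not change $\mathcal E_k$, and a cut-off at time $jN$ increases $\mathcal E_k^{1/2}$ by at most $Cm_{jN}^{1/2}$. Hence
$$\mathcal E_k\le C\Lambda^{\min(k,-N)}\le C\Lambda^{(k-N)/2}.\tag{5.2}$$
We now find the limit of the right side of (5.1).

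*Step 1: the effect of the indeterminacy.* For $i\ge0$ let
$$A_i=\{e^{-i-1}<\operatorname{dist}(\cdot,I(f))\le e^{-i}\}.$$
Take $\log(\|\cdot\|^2+e^{-2i})$ in coordinates centered at each point of $I(f)$, multiply by fixed cut-off functions, and add a constant. This gives a smooth $\varphi$ with $0\le\varphi\le C(i+1)$, such that $C\omega+dd^c\varphi$ is positive on $X$ and is at least $C^{-1}e^{2i}\omega$ on $A_i$. By Lemma 5.1,
$$e^{2i}\int_{A_i}S_k\wedge\omega\le C\big(m_k+(i+1)\mathcal E_k\big).\tag{5.3}$$

By (2.2) there are $\delta>0$ and integers $j(i)\ge\max(0,\delta i-C)$ such that the first $j(i)$ backward images of $A_i$ miss $\overline B$. Near $A_i$ we therefore have $u_k=u_{k-j(i)}\circ f^{-j(i)}$. So
$$\int_{A_i}du_k\wedge d^cu_k\wedge\Theta_k\le\mathcal E_{k-j(i)}\le C\Lambda^{(k-N-\delta i)/2}.\tag{5.4}$$

Let $\Omega$ be a smooth closed real $(1,1)$-form on $X'$. By Stokes' theorem,
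$$\int S_k\wedge(\pi_{1*}\Omega-\Omega^\flat)=-2\int u_k\,du_k\wedge d^c\gamma_\Omega\wedge\Theta_k .$$
Apply Cauchy–Schwarz on each $A_i$, use (2.1) and (5.2)–(5.4), and sum over $i$. The result is the bound $C\Lambda^{(k-N)/4}(m_k+\Lambda^k)^{1/2}$. For $-N<k<2N$ we have $\Lambda^k\asymp\lambda^k$, and so
$$\lambda^{-k}\Big|\int S_k\wedge(\pi_{1*}\Omega-\Omega^\flat)\Big|\le C_\Omega\,\lambda^{-(k+N)/4}\big(1+\lambda^{-k}m_k\big).\tag{5.5}$$

*Step 2: cohomology classes.* Define $v_k\in H^{1,1}(X)$ by requiring $v_k\cdot\{\Omega_0\}=\lambda^{-k}\int S_k\wedge\Omega_0$ for all harmonic $\Omega_0$. Then $\|v_k\|\asymp\lambda^{-k}m_k$. For $k>-N$, the form $S_{k+1}$ is the image of $S_k$ under $f$. So (5.5) with $\Omega=\pi_2^*\Omega_0$ gives
$$\|v_{k+1}-\lambda^{-1}f_*v_k\|\le C\lambda^{-(k+N)/4}(1+\|v_k\|).$$

Start from $k_0=-\lfloor N/2\rfloor$, where $\|v_{k_0}\|\le C$. From there on, the coefficients on the right have sum $O(\lambda^{-N/8})$. The powers of $\lambda^{-1}f_*$ converge to a projection onto the line spanned by $\theta^-$. It follows that the $v_k$ stay bounded and that
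$$v_k=(\lambda^{-1}f_*)^{k-k_0}v_{k_0}+O(\lambda^{-N/8}).$$
After passing to a subsequence of the $N$, we have $v_k\to r\theta^-$ uniformly for $-N/4\le k<2N$. Here $r=\lim m_0\in[0,1]$. In particular,
$$\lambda^{-l}m_l\to r.\tag{5.6}$$

*Step 3: the limit of $S_0$.* Fix $k\le0$, and regard $\lambda^{-k}S_k$ as a form on $X'$ by means of $\pi_1$. Its mass is bounded, by (5.5) with $\Omega$ Kähler. Along a diagonal subsequence it converges, for every $k\le0$, to a positive current $R_k'$. This current is closed, because $dS_k=2u_k\,du_k\wedge\Theta_k$ and $\mathcal E_k\to0$. By (5.5), its class is $r\pi_1^*\theta^-$.

Put $R_k=\pi_{1*}R_k'=\lim\lambda^{-k}S_k$. The difference $R_k'-\pi_1^*R_k$ is a combination of the exceptional curves of $\pi_1$, and its class is zero. So it vanishes. For $k<0$ this gives
$$f_*R_k=\pi_{2*}R_k'=\lambda R_{k+1}.$$
By Lemma 2.3, $S_0\to rT^-$. If $r=0$ this is trivially true.

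*Step 4: the mass removed.* By Lemma 2.1, near $\overline B$ we have $\lambda^{-l}f^{l*}\omega=dd^cG_l$, where $G_l$ converges uniformly to a potential $G$ of $T^+$. Choose a smooth plurisubharmonic $G^\epsilon$ with $|G-G^\epsilon|<\epsilon$ near $\operatorname{supp}\phi$. As $N\to\infty$,
$$\int\phi^2S_0\wedge dd^cG^\epsilon\to r\int\phi^2\,T^-\wedge dd^cG^\epsilon ,$$
and the right side tends to $r\int\phi^2d\mu$ as $\epsilon\to0$.

Apply Lemma 5.1 with $u=\phi u_0$, $\varphi=G_l-G^\epsilon+2\epsilon$, $A=4\epsilon$ and $\Omega=dd^cG^\epsilon$. The upper limits of $m$ and $\mathcal E$ as $N\to\infty$ are bounded independently of $\epsilon$. So in the limit, replacing $G^\epsilon$ by $G_l$ changes the integral by $O(\sqrt\epsilon)$. We conclude that
$$\lambda^{-l}\int\phi^2S_0\wedge f^{l*}\omega\to r\int\phi^2d\mu .$$
With (5.1) and (5.6), this gives $q\le r\int\chi^2d\mu<q$, a contradiction. ∎

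**Theorem 5.3.** *If $Z\supset\mathcal I^+\cup\mathcal I^-$ is compact and $\mu(Z)<1$, then the topological entropy of the orbits that remain in $Z$ is less than $\log\lambda$.*

*Proof.* We use Gromov's volume argument [G]. Fix $N$ as in Proposition 5.2, so large that $\Lambda>1$. Let $0<\epsilon<\operatorname{dist}(Z,B)$. Let $\Gamma_n\subset X^{n+1}$ be the closure of the set of orbit segments $(p,fp,\dots,f^np)$.

Take a family of $\epsilon$-separated orbit segments in $Z$. The balls of radius $\epsilon/2$ about them in $X^{n+1}$ are disjoint. By Lelong's inequality, each meets the surface $\Gamma_n$ in a set whose volume is bounded below independently of $n$. On these sets $\chi\circ f^k=1$ for $0\le k\le n$. So the number of segments is at most
$$C_\epsilon\sum_{i,j=0}^n\int\Big(\prod_{k=0}^n\chi^2\circ f^k\Big)f^{i*}\omega\wedge f^{j*}\omega\le C_\epsilon\sum_{i,j=0}^nM_{|i-j|}=O(n^2\Lambda^n).$$
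The entropy is therefore at most $\log\Lambda$. ∎

## §6. Parameters of Maximal Entropy.

**Theorem 6.1.** *Let $a,b\in\mathbf R$, and suppose that $f=f_{a,b}$ has $\lambda>1$. The following are equivalent:*

(i) *$h_R(f)=\log\lambda$;*

(ii) *$\mu$ is carried by $\mathbf R^2$;*

(iii) *either $a<-1$, or $b=0$ and $a<0$.*

*If these conditions fail, then $\mu(\mathbf R^2)=0$ and $h_R(f)<\log\lambda$.*

*Proof.* Suppose that (iii) holds. If $b\neq0$, then $\lambda=\rho$ and $\mu$ is a real measure of entropy $\log\rho$, by [BD3, Theorems 2.1, 7.1 and 7.2]. If $b=0$, then $\lambda$ is the golden mean, and the coding of [BD1] gives an invariant measure on $\mathbf R^2$ of entropy $\log\lambda$ which charges no curve. In both cases (i) holds.

If (ii) fails, then $\mu(X_R)<1$, since $\mu$ charges no curve. Theorem 5.3 with $Z=X_R$ gives $h_R(f)<\log\lambda$. So (i) implies (ii).

Finally, suppose that (iii) fails. Since $\lambda>1$, we have $a\ne0,-1$. Thus either $a>0$, or $-1<a<0$ and $b\ne0$. Theorem 4.2 gives $\mu(\mathbf R^2)=0$, so (ii) fails. ∎

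**Corollary 6.2.** *For all real $a,b$ we have $h_R(f_{a,b})\le\log\rho$, with equality if and only if $a<-1$ and $b\ne0$.*

*Proof.* The degree of $f_{a,b}^n$ never exceeds its generic value, so $\lambda\le\rho$. By [DS], $h_R(f)\le\log\lambda$. Equality in the corollary therefore means that $\lambda=\rho$ and that (i) holds. Among the parameters in (iii), those with $\lambda=\rho$ are exactly the ones with $b\ne0$. ∎
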